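\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb}
\usepackage{mathptmx}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\def\RP{\mathbf{RP}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\G{\mathcal{G}}
\def\C{\mathcal{C}}
\def\bo{\mathbf{o}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\bc{\mathbf{c}}
\def\bg{\mathbf{g}}
\def\bp{\mathbf{p}}
\def\bq{\mathbf{q}}
\def\bu{\mathbf{u}}
\def\bw{\mathbf{w}}

\begin{document}

\title[Pro-nilfactors without nilmanifolds]
{Pro-nilfactors of the space of arithmetic progressions: a proof without nilmanifolds}
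\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a minimal system $(X,T)$ and $l\in\N$, let $N_l(X)$ be the orbit closure of a diagonal point of $X^l$ under $T\times\cdots\times T$ and $T\times T^2\times\cdots\times T^l$, and let $X_d=X/\RP^{[d]}$. Lian and Qiu proved that $N_l(X_d)$ is the maximal $d$-step pro-nilfactor of $N_l(X)$. Their proof rests on the saturation theorem for topological characteristic factors, the structure theorem for pro-nilsystems, and a computation in Hall--Petresco groups. We give a short proof which needs none of these. It changes a point of $N_l(X)$ one coordinate at a time, each change being obtained by taking differences along a cube in the enveloping semigroup.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}\

Throughout, $(X,T)$ is a minimal \emph{topological dynamical system}: $T$ is a homeomorphism of a compact metric space $(X,\rho)$ and all its orbits are dense. For $l\in\N$ put
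\[
\sigma_l=T\times T\times\cdots\times T,\qquad \tau_l=T\times T^2\times\cdots\times T^l,
\]
and let $\G_l=\langle\sigma_l,\tau_l\rangle$, regarded as an action of $\Z^2$ on $X^l$. All diagonal points have the same orbit closure
\[
N_l(X)=\overline{\{(T^nw,T^{2n}w,\ldots,T^{ln}w):w\in X,\ n\in\Z\}},
\]
the \emph{space of arithmetic progressions of length $l$}. Glasner \cite{G94} showed that $(N_l(X),\G_l)$ is minimal.

The regionally proximal relation $\RP^{[d]}$ of order $d$ is due to Host, Kra and Maass \cite{HKM10}. By their work and that of Shao and Ye \cite{SY12}, the quotient $X_d=X/\RP^{[d]}$ is the maximal $d$-step pro-nilfactor of $X$. Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} conjectured that passing to this factor commutes with forming $N_l$, and proved it for $d=1$.

\subsection{Arithmetic progressions and pro-nilfactors}\

The conjecture was confirmed by Lian and Qiu, and the purpose of this paper is to give a simpler proof of their theorem.

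\begin{theorem}\cite[Theorem 1.3]{LQ}\label{main}
For every minimal system $(X,T)$ and all $d,l\in\N$, the system $(N_l(X_d),\G_l)$ is the maximal $d$-step pro-nilfactor of $(N_l(X),\G_l)$.
\end{theorem}

The statement for nilsystems, \cite[Theorem 1.2]{LQ}, is the special case in which $X_d$ has the known form $G/(G_{d+1}\Gamma)$; see \cite[Section 2.3]{LQ}. The results of \cite{LQ} on orbit closures under $\tau_l$ alone are a separate matter and are not considered here.

The proof in \cite{LQ} has three stages. First, $X$ is replaced by its maximal $\infty$-step pro-nilfactor, by means of a consequence of the saturation theorem of \cite{GHSWY}. Next, the structure theory originating in \cite{HKM10} and an inverse limit argument reduce the problem to nilsystems. Finally, the lower central series of the Hall--Petresco group is computed. The saturation theorem has since been sharpened by Ye and Yu \cite{YY25}, and reproved and extended by \'Alvarez \cite{A26}, whose argument goes through recurrence sets and multiple correlation sequences. We know of no earlier proof of Theorem \ref{main} that avoids a saturation theorem, even for $d=1$.

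Our proof works on $X$ itself. We quote only the two theorems that give the statement its meaning (Theorems \ref{glasner} and \ref{shaoye}) and three textbook facts about idempotents. Invariant measures, almost one-to-one modifications, inverse limits and nilpotent groups do not appear.

\subsection{The method}\

Let $\bo=(o,\ldots,o)$ be a diagonal point. It is enough to treat points $\bz\in N_l(X)$ that are fixed by a suitable idempotent and have the same image as $\bo$ in $N_l(X_d)$. We move $\bz$ to $\bo$ in $l$ steps, each along a pair in $\RP^{[d]}(N_l(X))$. Suppose that $z_1=\cdots=z_{j-1}=o$. This forces $(o,z_j)\in\RP^{[j-2]}$ when $j\geq3$, so the pair $(o,z_j)$ comes from a cube of dimension at least $\max\{d+1,j-1\}$. We lift this cube to $N_l(X)$ in such a way that each of the first $j-1$ coordinates is constant along one of its directions. Taking a difference in every direction then gives a map which sends $z_j$ to $o$ and leaves the earlier coordinates alone.

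Several ingredients have antecedents. The use of all the elements of $\G_l$ that freeze a coordinate is an idea of \cite{GHSWY}, where Lemmas \ref{divisible} and \ref{progression} also appear. Working with a diagonal idempotent goes back to the Ellis--Glasner proof of Theorem \ref{glasner}, and was applied to cubes in \cite{GGY18}. Cubes with prescribed directions were studied in \cite{DS15,CDM20}, and descriptions of $\RP^{[d]}$ by Ellis groups were given in \cite{AD25,A26}. Our differences are a variant of the factorization of Host--Kra cube groups along faces \cite[Chapter 6]{HK18}. The point of this paper is to combine these in Proposition \ref{key}, which replaces all three stages above.

\medskip

Section 2 collects definitions and three short lemmas. Theorem \ref{main} is proved in Section 3. Section 4, which is not needed for the proof, contains an application and an example.

\section{Preliminaries}

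\subsection{Topological dynamical systems}\

We consider actions of an abelian group on compact metric spaces, and denote every metric by $\rho$. Finite products carry the maximum metric. A \emph{factor map} is a continuous equivariant surjection. Two points $x,y$ are \emph{proximal} if $\inf_g\rho(gx,gy)=0$.

\begin{theorem}\cite{G94}\label{glasner}
If $(X,T)$ is minimal, then so is $(N_l(X),\G_l)$ for every $l\in\N$.
\end{theorem}

\subsection{Regional proximality of high order}\

\begin{definition}\label{defRP}
Let an abelian group $A$ act on $Y$ and let $d\in\N$. A pair $(x,y)$ lies in $\RP^{[d]}(Y)$ if for each $\delta>0$ one can find $x',y'\in Y$ and $g_1,\ldots,g_d\in A$ with $\rho(x,x')<\delta$, $\rho(y,y')<\delta$ and
\[
\rho(g_1^{\eta_1}\cdots g_d^{\eta_d}x',\,g_1^{\eta_1}\cdots g_d^{\eta_d}y')<\delta
\quad\text{for all }\eta\in\{0,1\}^d\setminus\{\vec0\}.
\]
We call $x',y',g_1,\ldots,g_d$ a \emph{$\delta$-witness} for the pair. As in \cite{LQ}, a \emph{$d$-step pro-nilsystem} is a minimal system on which $\RP^{[d]}$ is the diagonal. A factor is the \emph{maximal $d$-step pro-nilfactor} if it is a $d$-step pro-nilsystem and every factor map onto a $d$-step pro-nilsystem passes through it.
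\end{definition}

For actions of $\Z$ and $\Z^2$, these systems are exactly the inverse limits of minimal $d$-step nilsystems \cite{HKM10,GGY18,GMV20}. This explains the name, but we shall not use it.

It is clear from the definition that $\RP^{[d+1]}\subset\RP^{[d]}$, and that a factor map sends $\RP^{[d]}$ into $\RP^{[d]}$. Also, a proximal pair $(x,y)$ lies in $\RP^{[d]}$. Indeed, take $x'=x$ and $y'=y$, and choose $g_1,g_2,\ldots$ in turn, with $g_tx$ and $g_ty$ so close that they remain $\delta$-close under each of the maps $g_1^{\eta_1}\cdots g_{t-1}^{\eta_{t-1}}$.

\begin{theorem}\cite[Section 3]{SY12}\label{shaoye}
For a minimal system $(X,T)$ and $d\in\N$, the relation $\RP^{[d]}(X)$ is a closed invariant equivalence relation, and $\RP^{[d]}$ is trivial on $X_d=X/\RP^{[d]}(X)$.
\end{theorem}

The next two observations are taken from \cite[Section 2]{GHSWY}. We include their proofs.

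\begin{lemma}\label{divisible}
Let $(x,y)\in\RP^{[r]}(X)$, $q\in\N$ and $\delta>0$. Then $(x,y)$ has a $\delta$-witness $x',y',T^{n_1},\ldots,T^{n_r}$ in which every $n_t$ is divisible by $q$.
\end{lemma}

\begin{proof}
Choose $\delta'\in(0,\delta)$ such that $\rho(a,b)<\delta'$ implies $\rho(T^sa,T^sb)<\delta$ for $0\leq s\leq rq$. Take a $\delta'$-witness and round each exponent up to a multiple of $q$.
\end{proof}

\begin{lemma}\label{progression}
Let $\bz\in N_l(X)$ and $3\leq j\leq l$. If $z_1=\cdots=z_{j-1}=x$, then $(x,z_j)\in\RP^{[j-2]}(X)$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose $w\in X$ and $n\in\Z$ with $\rho(T^{in}w,z_i)<\delta/2$ for all $i$. Put $x'=T^{(j-1)n}w$, $y'=T^{jn}w$ and $g_1=\cdots=g_{j-2}=T^{-n}$. For $1\leq s\leq j-2$, both $T^{-sn}x'$ and $T^{-sn}y'$ have the form $T^{in}w$ with $1\leq i\leq j-1$, so both are within $\delta/2$ of $x$. Hence we have a $\delta$-witness.
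\end{proof}

\subsection{Enveloping semigroups}\label{env}\

Give $X^X$ the topology of pointwise convergence. If $I$ is finite, the closure in $(X^X)^I$ of a group of $I$-tuples of homeomorphisms is its \emph{enveloping semigroup}. It is a compact semigroup under coordinatewise composition, and the right multiplications $p\mapsto pq$ are continuous.

Let $E\subset(X^X)^l$ be the enveloping semigroup of $\G_l$. We write its elements as $p=(p^{(1)},\ldots,p^{(l)})$. For $\bx\in X^l$, the set $E\bx$ is the orbit closure of $\bx$. Fix a minimal left ideal $M$ of $E$. The following facts are standard; see \cite[Chapter I]{G76}.

\begin{enumerate}
\item[(E1)] A non-empty compact Hausdorff semigroup with continuous right multiplications contains an idempotent.
\item[(E2)] If $w\in M$ is an idempotent, then $pw=p$ for all $p\in M$, and $wM$ is a group with identity $w$.
\item[(E3)] A point of $X^l$ with minimal orbit closure is fixed by some idempotent of $M$.
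\end{enumerate}

From now on $N=N_l(X)$, and $\bo=(o,\ldots,o)$ is a fixed diagonal point. By Theorem \ref{glasner} and (E3) we may fix an idempotent $u\in M$ with $u\bo=\bo$. Put $G=uM=uEu$. This group acts on $uN=\{\bz\in N:u\bz=\bz\}$. For each $j$ it also acts on $u^{(j)}X$, by $y\mapsto g^{(j)}y$.

\begin{lemma}\label{group}
Let $I$ be finite, and let $H$ be a closed subsemigroup of $E^I$ containing $\bu=(u,\ldots,u)$. Then $H\cap G^I$ is a subgroup of $G^I$, and it contains $\bu H\bu$.
\end{lemma}

\begin{proof}
Only the existence of inverses needs an argument. Let $\bg\in H\cap G^I$. By (E1), the compact semigroup $H\bg$ contains an idempotent $\bw=\bp\bg$, where $\bp\in H$. The entries of $\bw$ are idempotents of $M$, so $\bu\bw=\bu$ by (E2). Therefore $(\bu\bp\bu)\bg=\bu\bp\bg=\bu$, that is, $\bg^{-1}=\bu\bp\bu\in H$.
\end{proof}

\section{Arithmetic progressions in minimal systems}

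In this section we first show how to change one coordinate of a point of $uN$ without disturbing the earlier ones. Theorem \ref{main} follows by doing this $l$ times.

\subsection{Changing one coordinate}\

\begin{prop}\label{key}
Let $r\in\N$ and $1\leq j\leq\min\{l,r+2\}$. Suppose that $\bz\in uN$ and $(o,z_j)\in\RP^{[r]}(X)$. Then there is $\bz'\in uN$ such that
\[
z'_i=z_i\ \text{ for } i<j,\qquad z'_j=o,\qquad (\bz',\bz)\in\RP^{[r]}(N).
\]
\end{prop}

\begin{proof}
Put $k=r+1$ and $I=\{0,1\}^k$, and let $e_1,\ldots,e_k\in I$ be the unit vectors. We write a vertex as $\epsilon=(\epsilon_1,\eta)$ with $\eta\in\{0,1\}^r$, and we let $\epsilon\vee e_t$ be the result of setting the $t$-th entry of $\epsilon$ equal to $1$. For $p\in E$ and $y\in X$ we abbreviate $p^{(j)}y$ to $p\cdot y$. Note that $u\cdot o=o$ and $u\cdot z_j=z_j$.

For $1\leq t\leq k$ let $S_t=\tau_l\sigma_l^{\,t-j}$, whose $i$-th coordinate is $T^{i+t-j}$. Thus $S_t$ acts as $T^t$ on the $j$-th coordinate, and, if $t<j$, as the identity on the $(j-t)$-th. Consider the group of cubes
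\[
\C=\big\{(gS_1^{\epsilon_1m_1}\cdots S_k^{\epsilon_km_k})_{\epsilon\in I}:\ g\in\G_l,\ m_1,\ldots,m_k\in\Z\big\}.
\]
Its closure $H\subset E^I$ is a semigroup and contains every constant tuple. By Lemma \ref{group}, $K=H\cap G^I$ is a group. The continuous map $(g_\epsilon)_\epsilon\mapsto(g_{\epsilon\vee e_t})_\epsilon$ preserves $\C$, hence also $H$ and $K$. Consequently $K$ is preserved by each of the \emph{differences}
\[
D_t\bg=\big(g_{\epsilon\vee e_t}^{-1}\,g_\epsilon\big)_{\epsilon\in I},\qquad 1\leq t\leq k.
\]

\medskip
\noindent{\bf Claim 1:} There is $\bp\in K$ with $p_{\vec0}=u$ and
\begin{equation}\label{lift}
p_{\vec0}\cdot o=o,\qquad p_{e_1}\cdot o=z_j,\qquad
p_{(0,\eta)}\cdot o=p_{(1,\eta)}\cdot o\ \text{ for all }\eta\neq\vec0.
\end{equation}

\begin{proof}[Proof of Claim 1]
Let $\delta>0$. By Lemma \ref{divisible}, the pair $(o,z_j)$ has a $\delta$-witness $x',y',T^{n_2},\ldots,T^{n_k}$ with $n_2,\ldots,n_k$ divisible by $k!$. The conditions on $x',y'$ are open and the orbit of $o$ is dense, so we may take $x'=T^mo$ and $y'=T^{m+n_1}o$ for some $m,n_1\in\Z$. Define $\bc\in\C$ by
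\[
c_\epsilon=\sigma_l^m\prod_{t=1}^kS_t^{\epsilon_tn_t/t},
\qquad\text{so that}\qquad
c_\epsilon\cdot o=T^{m+\epsilon_1n_1+\cdots+\epsilon_kn_k}o.
\]
Then $\bc$ satisfies each equation in (\ref{lift}) with an error less than $\delta$. A cluster point $\bq\in H$ of these cubes, as $\delta\to0$, satisfies (\ref{lift}) exactly. So does $\bu\bq\bu\in K$, because $u$ fixes $o$ and $z_j$. Now multiply $\bu\bq\bu$ on the right by the constant tuple with entry $(uq_{\vec0}u)^{-1}$. This entry fixes $o$, so the product $\bp$ is as required.
\end{proof}

\noindent{\bf Claim 2:} There is $h\in G$ with $h\cdot z_j=o$ and $(h,u,\ldots,u)\in K$, where $h$ stands at the vertex $\vec0$.

\begin{proof}[Proof of Claim 2]
Consider the following property of $\bg\in K$:
\begin{equation}\label{invariant}
g_{\vec0}\cdot z_j=o,\qquad g_\epsilon\cdot o=o\ \text{ for all }\epsilon\neq\vec0.
\end{equation}
By Claim 1, $D_1\bp$ has this property. Every $D_t$ preserves it, since $\epsilon\vee e_t\neq\vec0$ and so $g_{\epsilon\vee e_t}^{-1}$ fixes $o$. Hence $D_k\cdots D_2D_1\bp$ satisfies (\ref{invariant}).

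Moreover, $D_t\bg$ equals $u$ on the face $\{\epsilon_t=1\}$, and if $\bg$ equals $u$ on a face $\{\epsilon_s=1\}$, then so does $D_t\bg$. Thus $D_k\cdots D_2D_1\bp$ equals $u$ at every vertex other than $\vec0$. Let $h$ be its entry at $\vec0$.
\end{proof}

We check that $\bz'=h\bz\in uN$ has the three properties. By Claim 2, $z'_j=o$.

Let $1\leq i<j$ and $t=j-i$, so that $1\leq t\leq j-1\leq k$. Since $S_t$ is the identity on the $i$-th coordinate, $c_{\vec0}^{(i)}=c_{e_t}^{(i)}$ for all $\bc\in\C$, and hence for all $\bc\in H$. Applied to $(h,u,\ldots,u)$ this gives $h^{(i)}=u^{(i)}$. Therefore $z'_i=z_i$.

Finally, let $\delta>0$. As $(h,u,\ldots,u)$ lies in the closure of $\C$, there is a cube $\bc=(gS_1^{\epsilon_1m_1}\cdots S_k^{\epsilon_km_k})_\epsilon$ with
\[
\rho(c_{\vec0}\bz,\bz')<\delta/2,\qquad \rho(c_\epsilon\bz,\bz)<\delta/2\ \text{ for all }\epsilon\neq\vec0.
\]
The points $c_{\vec0}\bz,\,c_{e_1}\bz\in N$ and the $r$ maps $S_2^{m_2},\ldots,S_k^{m_k}$ form a $\delta$-witness for $(\bz',\bz)$. Hence $(\bz',\bz)\in\RP^{[r]}(N)$.
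\end{proof}

\subsection{Proof of Theorem \ref{main}}\

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi:N\to N_l(X_d)$ be the factor map obtained by applying the quotient map $X\to X_d$ in each coordinate. If a pair lies in $\RP^{[d]}(N_l(X_d))$, then each of its coordinate pairs lies in $\RP^{[d]}(X_d)$, which is trivial by Theorem \ref{shaoye}. So the minimal system $N_l(X_d)$ is a $d$-step pro-nilsystem.

Let $f:N\to Y$ be any factor map onto a $d$-step pro-nilsystem. To see that $f$ passes through $\pi$, we must show that $\pi(\bx)=\pi(\by)$ implies $f(\bx)=f(\by)$. Note that both $\pi$ and $f$ identify the two points of any pair in $\RP^{[d]}(N)$.

\medskip
\noindent{\bf Step 1:} If $\bz\in uN$ and $\pi(\bz)=\pi(\bo)$, then $f(\bz)=f(\bo)$.

Suppose that $1\leq j\leq l$ and $z_i=o$ for all $i<j$, which is no restriction when $j=1$. Put $r=\max\{d,j-2\}$. Then $(o,z_j)\in\RP^{[r]}(X)$. This follows from $\pi(\bz)=\pi(\bo)$ if $r=d$, and from Lemma \ref{progression} if $r=j-2>d$. Proposition \ref{key} gives $\bz'\in uN$ with $z'_i=o$ for all $i\leq j$ and
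\[
(\bz',\bz)\in\RP^{[r]}(N)\subset\RP^{[d]}(N).
\]
In particular $\pi(\bz')=\pi(\bo)$ and $f(\bz')=f(\bz)$. Replace $\bz$ by $\bz'$ and $j$ by $j+1$. After $l$ such replacements we reach $\bo$, and the value of $f$ has not changed.

\medskip
\noindent{\bf Step 2:} The general case.

Let $\pi(\bx)=\pi(\by)$. Since $N$ is minimal, there is $p\in E$ with $p\bx=\bo$. Replacing $p$ by $up$, we may also assume that $p\by\in uN$. The set of pairs identified by $\pi$ is closed and invariant, so $\pi(p\by)=\pi(p\bx)=\pi(\bo)$. By Step 1, $f(p\by)=f(p\bx)$. As $p$ is a pointwise limit of elements of $\G_l$, the points $f(\bx)$ and $f(\by)$ are proximal. They therefore form a pair in $\RP^{[d]}(Y)$, and so they are equal.
\end{proof}

\section{An application and an example}

\subsection{Odd recurrence}\

In \cite{GHSWY}, the case $d=1$ of Theorem \ref{main} was used to settle the odd recurrence problem. We recall the deduction, since the result no longer depends on the saturation theorem.

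\begin{cor}\cite{GHSWY}
Let $q,l\in\N$ and suppose that $(X,T^q)$ is minimal. For every non-empty open set $U\subset X$ and every $a\in\Z$ there is $n\equiv a\pmod q$ with $\bigcap_{i=1}^lT^{-in}U\neq\emptyset$.
\end{cor}

\begin{proof}
The subgroup $\G'=\langle\sigma_l,\tau_l^q\rangle$ has finite index in $\G_l$, so $N$ splits into finitely many $\G'$-minimal sets. They form a finite factor $Y$ of $N$ on which $\G'$ acts trivially. By Theorem \ref{main}, $Y$ is a factor of $N_l(X_1)$.

The system $X_1$ is a rotation by some $\alpha$ on a compact abelian group $Z$, and $q\alpha$ generates a dense subgroup of $Z$. Hence $N_l(X_1)=\{(b+ic)_{i=1}^l:b,c\in Z\}$ is minimal under $\G'$, whose generators add $(\alpha,0)$ and $(0,q\alpha)$ to $(b,c)$. So $Y$ is a point, and $N$ is $\G'$-minimal. The $\G'$-orbit of $\tau_l^a\bo$ therefore meets $U^l$. This means that for some $m\in\Z$ and $n\equiv a\pmod q$ we have $T^{m+in}o\in U$ for $1\leq i\leq l$.
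\end{proof}

\subsection{The example}\

Lemma \ref{divisible} uses the fact that $q\Z$ has finite index in $\Z$. Some input of this kind is unavoidable, because the analogue of Theorem \ref{main} fails for general abelian groups.

\begin{exam}
Let $\mathbb{F}=\Z/2\Z$ and $X=\mathbb{F}^{\N}\times\mathbb{F}$, and let $v_s\in\mathbb{F}^\N$ be the $s$-th unit vector. The commuting maps
\[
T_s(\xi,c)=(\xi+v_s,\,c+\xi_s),\qquad s\in\N,
\]
define an action of $\bigoplus_\N\Z$. It is minimal, because $T_s^2(\xi,c)=(\xi,c+1)$. Since $v_s\to0$ and $T_s(\xi+v_s,c+1)=(\xi,c+\xi_s)$, the points $(\xi,c)$ and $(\xi,c+1)$ are regionally proximal. Hence $X_1=\mathbb{F}^\N$.

Define $N_3(X)$ using all the maps $T_s\times T_s\times T_s$ and $T_s\times T_s^2\times T_s^3$. On this space the first and third coordinates have the same $\xi$-component. Let $F$ be the sum of their $c$-components. Then $F$ is invariant under the maps of the first kind and increases by $1$ under those of the second, so it is a factor map onto a two-point system. With $x=(0,0)$ and $y=(0,1)$, the points $(x,T_sx,T_s^2x)\in N_3(X)$ converge to $(x,x,y)$. This limit has the same image in $N_3(X_1)$ as $(x,x,x)$, but $F$ separates the two. Thus $N_3(X_1)$ is not the maximal equicontinuous factor of $N_3(X)$.
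\end{exam}

\begin{thebibliography}{99}

\bibitem{A26} A.~\'Alvarez, \emph{On higher order regionally proximal relations and topological characteristic factors for group actions}, arXiv:2605.02304.

\bibitem{AD25} A.~\'Alvarez and S.~Donoso, \emph{Cube structures of the universal minimal system, nilsystems and applications}, arXiv:2502.17667.

\bibitem{CDM20} C.~Cabezas, S.~Donoso and A.~Maass, \emph{Directional dynamical cubes for minimal $\Z^d$-systems}, Ergodic Theory Dynam. Systems \textbf{40} (2020).

\bibitem{DS15} S.~Donoso and W.~Sun, \emph{Dynamical cubes and a criteria for systems having product extensions}, J. Mod. Dyn. \textbf{9} (2015).

\bibitem{G76} S.~Glasner, \emph{Proximal flows}, Lecture Notes in Math. 517, Springer, 1976.

\bibitem{G94} E.~Glasner, \emph{Topological ergodic decompositions and applications to products of powers of a minimal transformation}, J. Anal. Math. \textbf{64} (1994), 241--262.

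\bibitem{GGY18} E.~Glasner, Y.~Gutman and X.~Ye, \emph{Higher order regionally proximal equivalence relations for general minimal group actions}, Adv. Math. \textbf{333} (2018), 1004--1041.

\bibitem{GHSWY} E.~Glasner, W.~Huang, S.~Shao, B.~Weiss and X.~Ye, \emph{Topological characteristic factors and nilsystems}, J. Eur. Math. Soc. \textbf{27} (2025), 279--331; arXiv:2006.12385.

\bibitem{GMV20} Y.~Gutman, F.~Manners and P.~Varj\'u, \emph{The structure theory of nilspaces III: Inverse limit representations and topological dynamics}, Adv. Math. \textbf{365} (2020); arXiv:1605.08950.

\bibitem{HK18} B.~Host and B.~Kra, \emph{Nilpotent structures in ergodic theory}, Math. Surveys Monogr. 236, Amer. Math. Soc., 2018.

\bibitem{HKM10} B.~Host, B.~Kra and A.~Maass, \emph{Nilsequences and a structure theorem for topological dynamical systems}, Adv. Math. \textbf{224} (2010), 103--129.

\bibitem{LQ} Z.~Lian and J.~Qiu, \emph{Pro-nilfactors of the space of arithmetic progressions in topological dynamical systems}, arXiv:2010.01803.

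\bibitem{SY12} S.~Shao and X.~Ye, \emph{Regionally proximal relation of order $d$ is an equivalence one for minimal systems and a combinatorial consequence}, Adv. Math. \textbf{231} (2012), 1786--1817.

\bibitem{YY25} X.~Ye and J.~Yu, \emph{A refined saturation theorem for polynomials and applications}, Proc. Amer. Math. Soc. \textbf{153} (2025).

\end{thebibliography}

\end{document}
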